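\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lift}[1]{\overline{#1}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\val}{\mathrm{val}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\theory}{\mathit{th}}

\title{Hennessy-Milner Theorems and Near-Unanimity}
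\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hennessy-Milner theorem matches a modal logic with a coinductive predicate, such as bisimilarity or a behavioural metric. We ask which logics have such a theorem at all. We prove that all continuous logics over a given algebra of truth values have one, with a predicate of arity $k$, if and only if the connectives approximate a near-unanimity operation of arity $k+1$. For finitely many truth values the lower bound holds even for predicates that carry arbitrary finite auxiliary information, and it extends to a decidable trichotomy. In the other direction, every $k$-ary predicate with finite fibres, for a finitary functor preserving weak pullbacks, is characterised by a logic with a near-unanimity connective. For an individual logic, the existence of a matching predicate is undecidable.
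\end{abstract}

\section{Introduction}

Logical equivalence of two states is a statement about infinitely many formulas. The Hennessy-Milner theorem~\cite{HM85} replaces it by a local condition on pairs of states, and so makes it provable by coinduction. The same happens for positive modal logic and similarity, and for real-valued logics and behavioural metrics. For the logic of traces no such condition is in use: one reasons about sets of states instead.

Kupke and Rot~\cite{KR21} defined what it means for a coalgebraic logic to be \emph{adequate} and \emph{expressive} for a coinductive predicate, given by a functor lifting along a fibration. They close by asking whether a logic can be derived from a given predicate, and whether a lifting can be associated with a given logic. Later work has produced several sufficient conditions. Our aim is to find the exact boundary, over all fibrations on sets at once. Two notions are needed to state it.
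\begin{enumerate}
\item \emph{The arity of a predicate.} A fibration has arity $k$ if its objects are determined by their restrictions to $k$-tuples of states. Relations, preorders and metrics have arity two.
\item \emph{Near-unanimity.} An operation $u$ of at least three arguments is a \emph{near-unanimity operation} if $u(x,\dots,x,y,x,\dots,x)=x$, wherever $y$ stands. The basic example is the majority $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$ of a lattice.
\end{enumerate}
Fix an algebra $\Omega$ of truth values, for instance a finite set or $[0,1]$ with some continuous connectives. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{Every continuous logic over $\Omega$ has a Hennessy-Milner theorem of arity $k$ if and only if the terms of $\Omega$ approximate a near-unanimity operation of arity $k+1$.}
\end{quote}
In particular, a theory of binary bisimulations that works for all modalities exists exactly when majority is approximately definable. Three further results complete the picture.
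\begin{itemize}
\item For finite $\Omega$ there is a decidable trichotomy (Theorem~\ref{thm:tri}). Either predicates of bounded arity suffice, or they do not but a polynomial number of bits per tuple does, or exponentially many bits are needed. The lower bounds hold for one logic on Moore automata, against every predicate with finitely many values from which logical equivalence can be read off.
\item For finitary functors preserving weak pullbacks, $k$-ary predicates with finite fibres define the same relations as finite-valued logics with a near-unanimity term of arity $k+1$ (Corollary~\ref{cor:corr}).
\item Without near-unanimity, particular modalities may still have a Hennessy-Milner theorem, as diamonds with conjunction do. It is undecidable which ones do (Theorem~\ref{thm:undec}). So the classification by connectives has no effective counterpart for individual logics.
\end{itemize}

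\subsection*{Related work}

For Boolean and positive logics, (bi)simulations are extracted from modalities in~\cite{GS13,BH17}. Quantitative Hennessy-Milner theorems are proved in~\cite{KM18,WS20}. The approximation arguments behind them are axiomatised through approximating families~\cite{KKK21}, notions of density~\cite{FGH23} and Galois connections~\cite{BGKM23}. These works start from a chosen kind of predicate, and either have lattice connectives or assume a property of Stone-Weierstrass type. Expressiveness of many-valued logics for bisimilarity is studied in~\cite{BD16,MM18}. We know of no earlier characterisation of the connectives for which \emph{some} predicate of a given arity exists.

The sufficiency of near-unanimity rests on the interpolation theorem of Baker and Pixley~\cite{BP75}, which is also a basic tool in natural duality theory~\cite{CD98}. Sets of observations serve as predicates in~\cite{KKK21,BGKM23} too. The main new content of this paper lies in the converse and in the lower bounds. They combine the theory of algebras with few subpowers~\cite{BIM10,MMM12} with a Ramsey argument from multiparty communication complexity~\cite{CFL83,CKK07}.

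Logics are derived from behavioural equivalence in~\cite{Sch08}, and from quantitative lax extensions and liftings in~\cite{WS20,GHN23}. Our derivation is a $k$-ary variant of Moss's modality~\cite{Mos99}, and resembles the use of pairs of modalities in~\cite{NRSW25,GNR26}. The undecidability proof adapts an encoding from games with imperfect information~\cite{PR79,PR90}.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} proves the main theorem and the correspondence between logics and predicates, and Section~\ref{sec:ex} gives examples. Section~\ref{sec:hj} proves the trichotomy and Section~\ref{sec:undec} the undecidability result. Open problems are listed in Section~\ref{sec:future}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and view an $n$-tuple $\bar x$ in $X$ as a map $[n]\to X$. A \emph{coalgebra} for $B\colon\Set\to\Set$ is a map $\gamma\colon X\to BX$. Coalgebras for $BX=O\times X^A$ are \emph{Moore automata}. The functor $B$ is \emph{finitary} if every element of $BX$ comes from $BY$ for some finite $Y\subseteq X$. Throughout, $k\geq 2$.

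\subsection{Coinductive Predicates and Their Types}

A \emph{$\mathsf{CLat}_\wedge$-fibration} $\E$ over $\Set$ assigns a complete lattice $\E_X$ to each set $X$ and, functorially, a meet-preserving map $f^*\colon\E_Y\to\E_X$ to each $f\colon X\to Y$. A morphism $(X,R)\to(Y,S)$ of its total category is a map $f$ with $R\leq f^*S$. We write $\E_n$ for $\E_{[n]}$, and $R(\bar x)$ for $\bar x^*R\in\E_n$.

A \emph{fibred lifting} of $B$ is a family of monotone maps $\lift B\colon\E_X\to\E_{BX}$ with $(Bf)^*\circ\lift B=\lift B\circ f^*$. These are the liftings to which the expressiveness theorems of~\cite{KR21} apply. By a \emph{(coinductive) predicate} we mean a $\mathsf{CLat}_\wedge$-fibration together with a fibred lifting. On a coalgebra $(X,\gamma)$ it yields the greatest fixed point $\nu\in\E_X$ of $\gamma^*\circ\lift B$, with approximants $\nu_n=(\gamma^*\circ\lift B)^n(\top)\geq\nu$. We call $\nu(\bar x)$ the \emph{type} of a tuple $\bar x$ of states.

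\begin{definition}
A predicate is
\begin{itemize}
\item \emph{$k$-ary} if, for nonempty $X$ and $R,S\in\E_X$, we have $R\leq S$ whenever $R(\bar x)\leq S(\bar x)$ for all $\bar x\in X^k$;
\item \emph{finite} if, for each $n$, only finitely many elements of $\E_n$ occur as types.
\end{itemize}
Suppose that a binary relation $\sim$ is given on every coalgebra. The predicate \emph{determines} $\sim$ if there is a set $G\subseteq\E_2$ such that, in all coalgebras, $x\sim y$ iff $\nu(x,y)\in G$.
\end{definition}

For instance, similarity is finite and binary, and determines simulation equivalence.

Say that an $n$-tuple $\bar x$ \emph{lies over} an $m$-tuple $\bar y$ \emph{via} $e\colon[n]\to B[m]$ if $\gamma\circ\bar x=B\bar y\circ e$. Fibredness then gives, for all $R\in\E_X$,
\begin{equation}\label{eq:local}
(\gamma^*\lift BR)(\bar x)=e^*\,\lift B\bigl(R(\bar y)\bigr).
\end{equation}
Taking $R=\nu$ we obtain the following.

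\begin{lemma}\label{lem:local}
If $\bar x$ lies over $\bar y$ via $e$, then the type of $\bar x$ depends only on $e$ and the type of $\bar y$.
\end{lemma}

\subsection{Coalgebraic Modal Logic}

\begin{assumption}\label{as:omega}
$\Sigma$ is a signature of finitary \emph{connectives}. The algebra $\Omega$ of \emph{truth values} is a compact Hausdorff $\Sigma$-algebra with continuous operations and at least two elements. It is totally disconnected or contains an arc.
\end{assumption}

This covers finite algebras and algebras on $[0,1]$. The last condition is used only in Section~\ref{sec:nec}.

An $n$-ary \emph{modality} for $B$ is a natural transformation $\lambda_X\colon(\Omega^X)^n\to\Omega^{BX}$. Nullary modalities are called \emph{atoms}. A \emph{logic over $\Omega$} is a functor $B$ with a set $\Lambda$ of modalities. It is \emph{continuous} if each $\lambda_X$ is continuous for the product topologies. This is automatic if $\Omega$ is finite and $B$ is finitary. It also holds for expectation on discrete distributions.

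Formulas are built from connectives and modalities. A formula is \emph{modal} if its outermost symbol is a modality, so the set $\Phi$ of formulas is the free $\Sigma$-algebra on the modal formulas. The semantics $\Sem\varphi\in\Omega^X$ interprets connectives pointwise and puts $\Sem{\lambda(\varphi_1,\dots,\varphi_n)}=\lambda_X(\Sem{\varphi_1},\dots,\Sem{\varphi_n})\circ\gamma$. We write $x\equiv y$ if all formulas agree on $x$ and $y$. The \emph{value set} of an $n$-tuple is
\[\val(\bar x)=\{\Sem\varphi\circ\bar x\mid\varphi\in\Phi\}\subseteq\Omega^n .\]

Let $Q=\mathrm{Hom}(-,\Omega)\colon\Alg(\Sigma)^{\mathsf{op}}\to\Set$, and define $\theory\colon X\to Q\Phi$ by $\theory(x)(\varphi)=\Sem\varphi(x)$. Following~\cite{KR21}, the logic is \emph{adequate and expressive} for a predicate if there is a functor $\lift Q\colon\Alg(\Sigma)^{\mathsf{op}}\to\E$ above $Q$ such that $\nu=\theory^*(\lift Q\Phi)$ on every coalgebra.

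\subsection{Algebras of Truth Values}

For $G\subseteq\Omega^X$ let $\gen G$ be the least closed subalgebra containing $G$. It is the closure of the subalgebra generated by $G$. Subalgebras may be empty if there are no constants. Precomposition with $g\colon Y\to X$ is a continuous homomorphism, so compactness gives
\begin{equation}\label{eq:image}
\gen G\circ g=\gen{G\circ g}.
\end{equation}

Let $J\subseteq\Omega^{k+1}$ consist of the tuples in which some value occurs at least $k$ times, and let $\maj\colon J\to\Omega$ return that value. Let $\pi_0,\dots,\pi_k\colon J\to\Omega$ be the projections.

\begin{definition}
$\Omega$ is \emph{$(k+1)$-near-unanimous} if $\maj\in\gen{\pi_0,\dots,\pi_k}$, that is, if $\maj$ can be approximated by terms on every finite subset of $J$.
\end{definition}

For finite $\Omega$ this says that there is a near-unanimity term of arity $k+1$.

The remaining notions are needed only in Section~\ref{sec:hj}. An operation $u$ is \emph{idempotent} if $u(x,\dots,x)=x$, and an algebra is idempotent if all its operations are. A \emph{cube term} is a term $u$ that satisfies, for each position $i$, an identity $u(v_1,\dots,v_l)=x$ with all $v_j\in\{x,y\}$ and $v_i=y$. Cube terms are idempotent, and near-unanimity terms are cube terms. A finite algebra $A$ has \emph{few subpowers} if $A^n$ has at most $2^{\mathrm{poly}(n)}$ subalgebras.

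\begin{fact}\label{fact:ua}
Let $A$ be a finite algebra.
\begin{enumerate}
\item \textup{\cite{BIM10}} $A$ has few subpowers iff it has a cube term. In that case the variety generated by $A$ is congruence modular, and if this variety is also congruence distributive, then $A$ has a near-unanimity term.
\item \textup{\cite{MMM12}} If $A$ is idempotent and has no cube term, then there are subalgebras $\emptyset\neq C\subsetneq D$ such that $D^n\setminus(D\setminus C)^n$ is a subalgebra of $A^n$ for all $n\geq1$.
\item \textup{\cite{HMc88,Sze92,Val09}} If $A$ is idempotent and its variety is not congruence meet-semidistributive, then some subalgebra of $A$ has a quotient with at least two elements that is a reduct of a module.
\end{enumerate}
\end{fact}

\section{Abstract Framework: Arity \& Near-Unanimity}\label{sec:main}

Every logic is adequate and expressive for the predicate whose fibres are singletons. To exclude this, we ask that the predicate determine logical equivalence.

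\begin{definition}
A logic \emph{has a Hennessy-Milner theorem of arity $k$} if it is adequate and expressive for some $k$-ary predicate that determines $\equiv$.
\end{definition}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\Omega$ is $(k+1)$-near-unanimous.
\item Every continuous logic over $\Omega$ has a Hennessy-Milner theorem of arity $k$.
\end{enumerate}
If $\Omega$ is finite, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item For every continuous logic over $\Omega$, some finite $k$-ary predicate determines $\equiv$.
\end{enumerate}
\end{theorem}

In (3) the predicate may use auxiliary relations that have nothing to do with the logic. Some finiteness condition is needed there, since a unary predicate with infinitely many values can record the whole behaviour of a state of a Moore automaton. We prove $(3)\Rightarrow(1)$ in Section~\ref{sec:hj}, and the other implications now.

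\subsection{From logics to predicates}

Let $\Sub_X$ be the lattice of closed subalgebras of $\Omega^X$, ordered by \emph{reverse} inclusion, and put $g^*V=V\circ g$. The meet of a family $(V_i)$ is $\gen{\bigcup_iV_i}$. By~\eqref{eq:image}, $\Sub$ is a $\mathsf{CLat}_\wedge$-fibration. Given a logic, define
\[\lift BV=\gen{\,\lambda_X(f_1,\dots,f_n)\mid\lambda\in\Lambda,\ f_1,\dots,f_n\in V\,}.\]
This lifting is fibred, by~\eqref{eq:image} and naturality of the modalities. We call the result the \emph{canonical predicate} of the logic.

\begin{proposition}\label{prop:can}
A continuous logic is adequate and expressive for its canonical predicate. The type of $\bar x$ is the closure of $\val(\bar x)$. In particular, the canonical predicate determines $\equiv$.
\end{proposition}
\begin{proof}
For an algebra $A$ put $\lift QA=\gen{\mathrm{ev}_a\mid a\in A}\in\Sub_{QA}$, where $\mathrm{ev}_a(h)=h(a)$. This is a functor above $Q$, because $\mathrm{ev}_a\circ Qs=\mathrm{ev}_{s(a)}$ for every homomorphism $s$. By~\eqref{eq:image}, $\theory^*(\lift Q\Phi)$ is the closure $W$ of $\{\Sem\varphi\mid\varphi\in\Phi\}$.

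We have $V\leq\gamma^*\lift BV$ iff $V$ is closed under all operations $\bar f\mapsto\lambda_X(\bar f)\circ\gamma$. Hence $\nu$ is the smallest closed subalgebra with this property. It contains $W$, by induction on formulas. By continuity, $W$ has the property itself. So $\nu=W$, and the remaining claims follow from~\eqref{eq:image} and the fact that the diagonal of $\Omega^2$ is closed.
\end{proof}

The next lemma is the Baker-Pixley argument in topological form.

\begin{lemma}\label{lem:bp}
Let $\Omega$ be $(k+1)$-near-unanimous and $V\in\Sub_X$. If $f\in\Omega^X$ agrees with some member of $V$ on each set of at most $k$ points, then $f\in V$.
\end{lemma}
\begin{proof}
We show $f|_I\in V|_I$ for all finite $I\subseteq X$, by induction on $|I|$. If $|I|>k$, choose distinct $x_0,\dots,x_k\in I$, and $g_j\in V$ agreeing with $f$ on $I\setminus\{x_j\}$. For each $x\in I$ the tuple $(g_0(x),\dots,g_k(x))$ lies in $J$ and has majority $f(x)$. So $f|_I$ is a limit of functions $u(g_0,\dots,g_k)|_I$ with $u$ a term. These lie in the closed set $V|_I$, which completes the induction. As $V$ is closed, $f\in V$.
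\end{proof}

Thus under condition (1) the canonical predicate is $k$-ary. This proves $(1)\Rightarrow(2)$.

\subsection{Necessity of near-unanimity}\label{sec:nec}

We first show that no choice of $\E$ and $\lift Q$ can see more than value sets.

\begin{lemma}\label{lem:val}
If a logic is adequate and expressive for a predicate, then tuples with equal value sets have equal types, also across different coalgebras.
\end{lemma}
\begin{proof}
Suppose $\val(\bar x')\subseteq\val(\bar x)$. For each modal formula $\psi$ choose a formula $s(\psi)$ with $\Sem{s(\psi)}\circ\bar x=\Sem\psi\circ\bar x'$, and extend $s$ freely to an endomorphism of $\Phi$. Then $\theory\circ\bar x'=Qs\circ\theory\circ\bar x$. The morphism $\lift Qs$ witnesses $\lift Q\Phi\leq(Qs)^*\lift Q\Phi$. Reindexing along $\theory\circ\bar x$ gives $\nu(\bar x)\leq\nu(\bar x')$. Now use symmetry.
\end{proof}

For finite $\Omega$ such a predicate is therefore finite. This proves $(2)\Rightarrow(3)$.

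\begin{lemma}\label{lem:crit}
Suppose that $\Omega$ is not $(k+1)$-near-unanimous. Then there are $m>k$ and $\bar g_0,\dots,\bar g_k,\bar a\in\Omega^m$ such that, with $R=\gen{\bar g_0,\dots,\bar g_k}$:
\begin{enumerate}
\item $\bar a\notin R$;
\item on any $k$ positions, $\bar a$ agrees with some $\bar g_j$;
\item for each $i\in[m]$ there is $b_i\in\Omega$ such that replacing $a_i$ by $b_i$ in $\bar a$ gives a member of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a finite $I\subseteq J$ with $\maj|_I\notin\gen{\pi_0|_I,\dots,\pi_k|_I}$. Choose a minimal one, identify it with $[m]$, and put $\bar a=\maj|_I$ and $\bar g_j=\pi_j|_I$. At each point of $J$ at most one of the $k+1$ projections differs from $\maj$. This gives (2), and hence $m>k$. Minimality and~\eqref{eq:image} give (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(1)$]
Suppose that (1) fails, and take the data of Lemma~\ref{lem:crit}. There is a continuous $h\colon\Omega^m\to\Omega$ that has a constant value $\omega_0$ on $R$ and satisfies $h(\bar a)\neq\omega_0$. To find it, use a clopen set if $\Omega$ is totally disconnected, and Urysohn's lemma if $\Omega$ contains an arc.

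Consider Moore automata in which each state has $m$ successors, a flag in $\{0,1\}$, and values for atoms $p_0,\dots,p_k,q$. Add one unary modality $\heartsuit$. At a state with flag $1$, the formula $\heartsuit\varphi$ applies $h$ to the values of $\varphi$ at the successors. At a state with flag $0$ it has the value of $p_0$. This logic is continuous. Suppose that it has a Hennessy-Milner theorem of arity $k$.

Take $m$-tuples $\bar y$ and $\bar y'$ of states with flag $0$ that loop to themselves. Let $p_j$ have the value $\bar g_j$ on both. Let $q$ have the value $\bar g_0$ on $\bar y$, and $\bar a$ on $\bar y'$. Then $\val(\bar y)$ is the subalgebra generated by the $\bar g_j$, and $\val(\bar y')$ is generated by these together with $\bar a$. By Lemma~\ref{lem:crit}(2), the two have the same projection to any $k$ positions. Lemma~\ref{lem:val} and $k$-arity give $\nu(\bar y)=\nu(\bar y')$.

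Add states $x,z$ with successors $\bar y$, with flags $1$ and $0$ respectively, and with all atoms equal to $\omega_0$. Add $x',z'$ in the same way over $\bar y'$. By Lemma~\ref{lem:local}, $\nu(x,z)=\nu(x',z')$. Every modal formula has the value $\omega_0$ at $x$, $z$ and $z'$, so $x\equiv z$. But $\heartsuit q$ has the value $h(\bar a)$ at $x'$, so $x'\not\equiv z'$. Hence the predicate does not determine $\equiv$, a contradiction.
\end{proof}

\subsection{From predicates to logics}

Near-unanimity also appears when one starts from a predicate. In the logic below, a formula describes sets $X_1\times\dots\times X_k$ of tuples on which $\nu$ is bounded from above.

\begin{theorem}\label{thm:derive}
Let $B$ be finitary and preserve weak pullbacks, and take a $k$-ary predicate with $\E_k$ finite. Let $\Omega=\Pow([k]\times\E_k)$, with the near-unanimity connective that sends $k+1$ sets to the set of elements lying in at least $k$ of them. There is a logic over $\Omega$ such that, for all coalgebras and all $\bar x\in X^k$,
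\[\nu(\bar x)=\bigwedge\{v\in\E_k\mid\exists\varphi\in\Phi.\ \forall i\in[k].\ (i,v)\in\Sem\varphi(x_i)\}.\]
\end{theorem}
\begin{proof}
There is one atom, with the constant value $[k]\times\{\top\}$. Further, there is a modality $\lambda^{S,e}$ for each $m\geq1$, each $e\colon[k]\to B[m]$, and each $S\in\E_m$ of the form $\nu_n(\bar y)$ for some $n$ and some tuple $\bar y$ in some coalgebra. Its arguments $f_{\bar\jmath}\in\Omega^X$ are indexed by $\bar\jmath\in[m]^k$. Let
\[Z=\{(l,x)\in[m]\times X\mid (i,S(\bar\jmath))\in f_{\bar\jmath}(x)\text{ for all }\bar\jmath,i\text{ with }j_i=l\},\]
with projections $\rho_1,\rho_2$, and put
\[\lambda^{S,e}_X(\bar f)(t)=\{(i,e^*\lift BS)\mid\exists s\in BZ.\ B\rho_1(s)=e(i)\text{ and }B\rho_2(s)=t\}.\]
Precomposing the arguments with a map $g$ replaces $Z$ by the pullback of $\rho_2$ along $g$. Since $B$ preserves weak pullbacks, $\lambda^{S,e}$ is natural.

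For the inequality $\leq$, call $f\in\Omega^X$ \emph{sound} if $\nu(\bar x)\leq v$ whenever $(i,v)\in f(x_i)$ for all $i$. The atom is sound. The connective preserves soundness: each $i\in[k]$ rules out at most one of its $k+1$ arguments, so one argument works for all $i$.

Now let all $f_{\bar\jmath}$ be sound. For a $k$-tuple $((j_i,x_i))_i$ in $Z$, soundness of $f_{\bar\jmath}$ gives $\nu(\bar x)\leq S(\bar\jmath)$. By $k$-arity, $\rho_2^*\nu\leq\rho_1^*S$. This inequality also holds if $Z$ is empty, because $\nu\leq\nu_n$ and, by~\eqref{eq:local} and induction, the restriction of $\nu_n$ to the empty tuple is the same in all coalgebras. Suppose that $(i,v)\in\lambda^{S,e}_X(\bar f)(\gamma(x_i))$ for all $i$, with witnesses $\bar s\colon[k]\to BZ$. Then
\[\nu(\bar x)=\bar s^*\lift B(\rho_2^*\nu)\leq\bar s^*\lift B(\rho_1^*S)=e^*\lift BS=v.\]
So all formulas are sound.

For the inequality $\geq$, we find for each $n$ and $\bar x$ a formula $\varphi$ with $(i,\nu_n(\bar x))\in\Sem\varphi(x_i)$ for all $i$. For $n=0$ take the atom. Since $B$ is finitary, $\bar x$ lies over some nonempty tuple $\bar y$, via some $e$. Put $S=\nu_n(\bar y)$, and let $\varphi_{\bar\jmath}$ be the formula for $n$ and $\bar y\circ\bar\jmath$. For these arguments $Z$ contains all pairs $(l,y_l)$. By~\eqref{eq:local}, $\lambda^{S,e}((\varphi_{\bar\jmath})_{\bar\jmath})$ is then a formula for $n+1$ and $\bar x$.

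It remains to see that $\nu_\omega=\bigwedge_n\nu_n$ equals $\nu$. With $\bar x$ and $\bar y$ as above, $\E_m$ is finite by $k$-arity, so $\nu_\omega(\bar y)=\nu_n(\bar y)$ for large $n$. By~\eqref{eq:local}, $(\gamma^*\lift B\nu_\omega)(\bar x)=\nu_{n+1}(\bar x)\geq\nu_\omega(\bar x)$. Thus $\nu_\omega$ is a post-fixed point, and $\nu_\omega=\nu$.
\end{proof}

\begin{corollary}\label{cor:corr}
Let $B$ be finitary and preserve weak pullbacks, and let $\sim$ be a binary relation given on every $B$-coalgebra. The following are equivalent.
\begin{enumerate}
\item Some $k$-ary predicate with $\E_k$ finite determines $\sim$.
\item There is a logic over a finite algebra with a near-unanimity term of arity $k+1$ such that whether $x\sim y$ depends only on $\val(x,y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The type $\nu(x,y)$ is a reindexing of $\nu(x,y,\dots,y)$, which Theorem~\ref{thm:derive} expresses in terms of $\val(x,y)$. The converse follows from Proposition~\ref{prop:can} and Lemma~\ref{lem:bp}.
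\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Lattices and behavioural distances}

If the connectives include lattice operations, then majority is a term. So every continuous logic has a binary Hennessy-Milner theorem, whatever the other connectives are. The canonical predicate assigns to two states a closed subalgebra of $\Omega^2$, which acts as a generalised distance. This applies to all finite residuated lattices, including those whose modal logic is too weak to characterise bisimilarity.

For a familiar case, take $\Omega=[0,1]$ with $\min$, $\max$, rational constants, and truncated addition and subtraction of rationals. Let $W$ be a closed subalgebra of $\Omega^2$, and $r=\max\{u-v\mid(u,v)\in W\}$. Shifting down gives $(r,0)\in W$. Taking minima with constants and shifting up then gives every pair with $0\leq u-v\leq r$. Hence $W=\{(u,v)\mid u-v\leq r,\ v-u\leq r'\}$ for some $r'$.

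By Lemma~\ref{lem:bp}, each $V\in\Sub_X$ is therefore the set of all non-expansive maps for the asymmetric pseudometric $d(x,y)=\max_{f\in V}(f(x)-f(y))$. The canonical lifting becomes the Kantorovich lifting, and Proposition~\ref{prop:can} says that behavioural distance equals logical distance, as in~\cite{KM18,WS20}.

\subsection{Polynomial connectives}

Approximation cannot be dropped from Theorem~\ref{thm:main}. On $[0,1]$, the terms in $xy$, $1-x$ and $1/2$ are uniformly dense among the continuous operations~\cite{Jew63}. So this algebra is $3$-near-unanimous. Yet no polynomial is a near-unanimity operation: all its partial derivatives would vanish on the diagonal, contradicting $u(x,\dots,x)=x$.

\subsection{Threshold connectives}

Let $k\geq3$ and $\Omega=\{0,1\}$, with the single connective ``at least two of $\varphi_0,\dots,\varphi_k$''. This is a near-unanimity operation. By the pigeonhole principle it preserves the set of nonzero $k$-tuples. No near-unanimity operation of arity $k$ preserves this set, since it would send the $k$ unit vectors to zero. So every continuous logic over $\Omega$ has a Hennessy-Milner theorem of arity $k$, and some such logic has none of arity $k-1$. All arities are thus needed, already with two truth values.

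\section{Lower bounds and the Hales-Jewett theorem}\label{sec:hj}

In this section $\Omega$ is finite. Lemma~\ref{lem:val} is no longer available, because a predicate that merely determines $\equiv$ may separate tuples with equal value sets. We replace it by a Ramsey argument.

\subsection{Testers}

A tuple $\bar S=(S_1,\dots,S_m)$ of subsets of $[N]$ is a \emph{cover} if its union is $[N]$. It is a \emph{partition} if moreover the $S_i$ are pairwise disjoint. Empty parts are allowed.

\begin{definition}
A logic has an \emph{$m$-tester with $r$ parameters} if for every $N\geq1$ there is a finite coalgebra containing states $y_{i,S}$ for $i\in[m]$ and $S\subseteq[N]$, an $r$-tuple $\bar z$, and a pair of states $t(\bar S)$ for each $\bar S$, with the following properties. Write $y(\bar S)=(y_{1,S_1},\dots,y_{m,S_m},\bar z)$.
\begin{enumerate}
\item There are maps $e_1,\dots,e_h$, independent of $\bar S$, and tuples $y(\bar S)=\bar x_0,\dots,\bar x_h=t(\bar S)$ such that $\bar x_j$ lies over $\bar x_{j-1}$ via $e_j$.
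\item If $\bar S$ is a partition, the two states of $t(\bar S)$ are logically equivalent.
\item If $\bar S$ is not a cover, they are not.
\end{enumerate}
The tester is \emph{exact} if $y_{i,S}=y_S$ does not depend on $i$, and (2) holds for all covers.
\end{definition}

\begin{proposition}\label{prop:tester}
Suppose that a logic has an $m$-tester with $r$ parameters, and consider a predicate that determines $\equiv$.
\begin{enumerate}
\item If the predicate is finite and $k$-ary, then $k\geq m$.
\item If the tester is exact, then there are at least $2^{2^m}$ types of tuples of length $2m+r$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:local}, the type of $y(\bar S)$ determines whether the states of $t(\bar S)$ are equivalent.

(1) Suppose $k<m$. Identify partitions of $[N]$ with words in $[m]^N$, and colour $\bar S$ by the type of $y(\bar S)$. The number of colours is bounded independently of $N$. For large $N$, the Hales-Jewett theorem~\cite{HJ63} gives a monochromatic combinatorial line. That is, there is a partition $(T_1,\dots,T_m,U)$ of $[N]$ with $U\neq\emptyset$ such that the $m$ partitions
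\[\bar S^j=(T_1,\dots,T_{j-1},\,T_j\cup U,\,T_{j+1},\dots,T_m)\]
have the same colour $c\in\E_{m+r}$.

Let $\bar T=(T_1,\dots,T_m)$. Any $k$ positions in $[m+r]$ omit some $j\in[m]$, and on these positions $y(\bar T)$ coincides with $y(\bar S^j)$. So the type of $y(\bar T)$ and the colour $c$ have the same restrictions to all $k$-tuples. By $k$-arity they are equal. But $\bar S^1$ is a partition and $\bar T$ is not a cover, a contradiction.

(2) Let $N=\binom{2m}{m}\geq2^m$, and identify $[N]$ with the set of $m$-element subsets of $[2m]$. For $F\subseteq[N]$ and $i\in[2m]$ put $S_i^F=[N]\setminus\{I\in F\mid i\in I\}$. For $I\in[N]$, the tuple $(S^F_i)_{i\in I}$ fails to be a cover iff $I\in F$. Hence the type of $(y_{S^F_1},\dots,y_{S^F_{2m}},\bar z)$ determines $F$.
\end{proof}

\begin{example}
Kupke and Rot note that their framework does not directly cover trace equivalence. There is an obstruction. Let $y_S$ be a state of a transition system whose traces are the prefixes of $a^N$ and the words $a^nb$ with $n\in S$. Let $t(\bar S)$ consist of a state with $a$-transitions to $y_{S_1},\dots,y_{S_m}$, and a state with one $a$-transition to the parameter $y_{[N]}$. This is an exact $m$-tester for the logic of traces. So no finite predicate of any arity determines trace equivalence. By Lemma~\ref{lem:val}, that logic has no Hennessy-Milner theorem of any arity, even with infinite fibres.
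\end{example}

\subsection{A logic on Moore automata}

We now build testers over an arbitrary finite $\Omega$. The difficulty is that formulas may apply connectives between any two modal steps. We use reference states to disable all terms that are not idempotent, and invariant relations to control the others.

For $d\geq2$ let $\M_d$ be the following logic on Moore automata with finite alphabets. A state $x$ outputs a \emph{default} $o(x)\in\Omega$ and a \emph{gate} $g_x\colon\Omega^d\to\Omega$. It has \emph{data successors} $x_{c,1},\dots,x_{c,d}$ for $c\in\{0,1\}$, and a \emph{reference successor} $x_\omega$ for each $\omega\in\Omega$. There are an atom $p$ with $\Sem p=o$ and two unary modalities:
\[\Sem{\heartsuit_c\varphi}(x)=\begin{cases}
g_x\bigl(\Sem\varphi(x_{c,1}),\dots,\Sem\varphi(x_{c,d})\bigr)&\text{if }\Sem\varphi(x_\omega)=\omega\text{ for all }\omega\in\Omega,\\
o(x)&\text{otherwise.}\end{cases}\]

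All automata below contain a tuple of states $\bar z=(z_\omega)_{\omega\in\Omega}$. The state $z_\omega$ has default $\omega$, the constant gate $\omega$, and itself as all its data successors. Every state $x$ has $x_\omega=z_\omega$.

Call a formula \emph{proper} if it has the value $\omega$ at each $z_\omega$. Modal formulas are proper. Every formula has the form $u(\psi_1,\dots,\psi_s)$ with $u$ a term and the $\psi_j$ modal, and it is proper iff $u$ is idempotent. Call a relation on $\Omega$ \emph{stable} if it is closed under all idempotent term operations. We use two constructions.

\paragraph{Languages.}
Take $a,b\in\Omega$ and a deterministic finite automaton for $K\subseteq\{0,1\}^*$. Give its accepting states the default $b$, and the others the default $a$. Let every gate be the first projection, and let each $x_{c,j}$ be the $c$-successor of $x$. Write $y(K,a,b)$ for the initial state. For a tuple $\bar y$ with $y_i=y(K_i,a_i,b_i)$, the \emph{column} of a word $w$ is the tuple whose $i$-th entry is $b_i$ if $w\in K_i$, and $a_i$ otherwise.

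\begin{lemma}\label{lem:lang}
Every column is the value of a proper formula on $\bar y$. If all columns lie in a stable relation $R$, then so does the value on $\bar y$ of every proper formula.
\end{lemma}
\begin{proof}
The column of $c_1\dots c_n$ is the value of $\heartsuit_{c_1}\cdots\heartsuit_{c_n}p$. We prove the second claim by induction on formulas, simultaneously for all tuples $\bar y\cdot w$ reached by reading a word $w$. On $\bar y\cdot w$, the atom $p$ yields the column of $w$, and so does $\heartsuit_c\psi$ if $\psi$ is not proper. If $\psi$ is proper, then $\heartsuit_c\psi$ yields the value of $\psi$ on $\bar y\cdot wc$. Any other proper formula is an idempotent term in modal subformulas, so stability applies.
\end{proof}

For $S\subseteq[N]$ let $K_S=\{w\mid\min(|w|+1,N)\in S\}$. If $\bar S$ is a partition, every word lies in exactly one $K_{S_i}$. Some word lies in none of them iff $\bar S$ is not a cover.

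\paragraph{Detectors.}
Fix distinct $\omega_0,\omega_1\in\Omega$. Let $\bar s$ be an $n$-tuple of states, where $1\leq n\leq d$, and let $\bar a\in\Omega^n$. The \emph{detector for $\bar a$ over $\bar s$} is a new state $x$ with default $\omega_0$. For both values of $c$ its data successors are $\bar s$, padded by repetition. Its gate returns $\omega_1$ if the first $n$ arguments are $\bar a$, and $\omega_0$ otherwise. Two states are equivalent iff they agree on modal formulas, so
\begin{equation}\label{eq:det}
x\equiv z_{\omega_0}\iff\text{no proper formula has the value $\bar a$ on $\bar s$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(3)\Rightarrow(1)$]
Suppose that (1) fails. Take $m>k$, $R$, $\bar a$ and the $b_i$ from Lemma~\ref{lem:crit}. In $\M_m$ put $y_{i,S}=y(K_S,a_i,b_i)$. Let $t(\bar S)$ consist of the detector for $\bar a$ over $(y_{i,S_i})_i$, together with $z_{\omega_0}$. This pair lies over $y(\bar S)$ via a fixed map.

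If $\bar S$ is a partition, all columns lie in the stable relation $R$, which does not contain $\bar a$. If $\bar S$ is not a cover, then $\bar a$ is a column. By Lemma~\ref{lem:lang} and~\eqref{eq:det} we have an $m$-tester. Now Proposition~\ref{prop:tester}(1) refutes (3).
\end{proof}

\subsection{A trichotomy}

The logic just used depends on $k$. To refute all arities with the single logic $\M_2$, we need stable relations that can be checked two entries at a time.

\begin{lemma}\label{lem:monoid}
Suppose that $\Omega$ has no near-unanimity term. Then there are a subset $D\subseteq\Omega$, a commutative monoid $(M,+,0)$, a surjection $\pi\colon D\to M$ and an element $\sigma\in M\setminus\{0\}$ such that
\[Z_n=\{\bar u\in D^n\mid\pi(u_1)+\dots+\pi(u_n)=\sigma\}\]
is stable for all $n\geq1$. If $\Omega$ does not have few subpowers, one can take $M=(\{0,1\},\vee,0)$.
\end{lemma}
\begin{proof}
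Let $A$ be the set $\Omega$ equipped with its idempotent term operations. Its subpowers are the stable relations, and it has a cube term iff $\Omega$ does. If it has none, take $C\subsetneq D$ from Fact~\ref{fact:ua}(2). Let $\pi$ be the characteristic function of $C$, and let $\sigma=1$.

Otherwise, by Fact~\ref{fact:ua}(1), the variety of $A$ is congruence modular but not congruence distributive. A modular lattice that is not distributive contains the diamond $M_3$, and so is not meet-semidistributive. Fact~\ref{fact:ua}(3) thus gives a subalgebra $D$ and a homomorphism $\pi$ onto a reduct of a nonzero module $M$. Each operation of $A$ acts on $M$ as $\sum_ir_ix_i$, where $\sum_ir_i$ acts as the identity by idempotence. Hence it preserves $Z_n$, for any choice of $\sigma\neq0$.
\end{proof}

\begin{theorem}[Trichotomy]\label{thm:tri}
Let $\Omega$ be finite.
\begin{enumerate}
\item If $\Omega$ has a near-unanimity term, then all continuous logics over $\Omega$ have Hennessy-Milner theorems of one fixed arity. Logical equivalence for $\M_2$ on finite automata is decidable in polynomial time.
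\item If $\Omega$ has few subpowers but no near-unanimity term, then every continuous logic is adequate and expressive for a predicate that determines $\equiv$ and has at most $2^{\mathrm{poly}(n)}$ types of $n$-tuples. But no finite predicate of any arity determines $\equiv$ for $\M_2$.
\item If $\Omega$ does not have few subpowers, then again no finite predicate of any arity determines $\equiv$ for $\M_2$. Every predicate that determines it has at least $2^{2^m}$ types of tuples of length $2m+|\Omega|$, for all $m\geq1$. Logical equivalence for $\M_2$ is \textup{PSPACE}-hard.
\end{enumerate}
Given $\Omega$ with finitely many connectives, one can decide which case holds.
\end{theorem}
\begin{proof}
The predicates in (1) and (2) are the canonical ones. For the time bound in (1), let $k$ be the arity, and store $\nu_n$ as the table of its values on $k$-tuples. A $k$-tuple lies over the boundedly many successors of its states. By~\eqref{eq:local} and $k$-arity, an entry of the next table is therefore a fixed function of the outputs and of boundedly many current entries. The entries are increasing subsets of $\Omega^k$, so the iteration reaches $\nu$ after polynomially many rounds.

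Now suppose that there is no near-unanimity term, and take the data of Lemma~\ref{lem:monoid}. Choose $a,b\in D$ with $\pi(a)=0$ and $\pi(b)=\sigma$. Choose a function $\oplus\colon\Omega^2\to\Omega$ such that $a\oplus a=a$ and, for all $u,v\in D$, we have $u\oplus v\in D$ and $\pi(u\oplus v)=\pi(u)+\pi(v)$. The map
\[\mu_j(u_1,\dots,u_j)=(u_1,\dots,u_{j-2},\,u_{j-1}\oplus u_j)\]
sends $Z_j$ into $Z_{j-1}$, and $(a,\dots,a)$ to $(a,\dots,a)$.

Given automata for languages $K_1,\dots,K_m$, let $\bar s^m=(y(K_i,a,b))_{i\in[m]}$. For $j=m,\dots,2$ add a tuple $\bar s^{j-1}$ of $j-1$ new states, with defaults $(b,a,\dots,a)\in Z_{j-1}$. Choose their gates and data successors so that, for both values of $c$, they compute $\mu_j$ on $\bar s^j$. This is possible in $\M_2$, since each entry of $\mu_j$ depends on at most two arguments. Finally, let $x$ be the detector for $a$ over $\bar s^1$.

Suppose that all columns of $\bar s^m$ lie in $Z_m$. We claim that every proper formula has its value on $\bar s^j$ in $Z_j$. For $j=m$ this is Lemma~\ref{lem:lang}. On $\bar s^{j-1}$, a modal formula yields either the defaults, or $\mu_j$ applied to the value of a proper formula on $\bar s^j$. Both lie in $Z_{j-1}$, and stability extends this to all proper formulas. Since $a\notin Z_1$, we get $x\equiv z_{\omega_0}$ from~\eqref{eq:det}.

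Suppose instead that some word lies in no $K_i$. Then a proper formula $\varphi$ has the value $(a,\dots,a)$ on $\bar s^m$. The proper formula $\heartsuit_0^{m-1}\varphi$ has the value $a$ on $\bar s^1$, so $x\not\equiv z_{\omega_0}$.

Apply this with $K_i=K_{S_i}$, for all $\bar S$ within one automaton that shares the states $y_S=y(K_S,a,b)$ and $\bar z$. Put $t(\bar S)=(x,z_{\omega_0})$. The tuples $(\bar s^m,\bar z),\dots,(\bar s^1,\bar z),t(\bar S)$ each lie over their predecessor, via maps independent of $\bar S$. A column with exactly one $b$ lies in $Z_m$. So $\M_2$ has an $m$-tester with $|\Omega|$ parameters, for every $m$. In case (3) every column with at least one $b$ lies in $Z_m$, so the tester is exact. Proposition~\ref{prop:tester} gives the lower bounds on arity and on the number of types.

In case (3) we have also shown that $x\equiv z_{\omega_0}$ iff the complements of the $K_i$ have empty intersection. The construction takes polynomial time, and intersection emptiness for deterministic automata is PSPACE-hard~\cite{Koz77}, by the usual coding also over two letters.

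Finally, the existence of a near-unanimity term in a finite algebra is decidable~\cite{Mar09}, and so is the existence of a cube term~\cite{KZ21}.
\end{proof}

By Lemma~\ref{lem:val}, in cases (2) and (3) the logic $\M_2$ has no Hennessy-Milner theorem of any arity.

\begin{example}
On two truth values, conjunction with disjunction falls under (1). Exclusive-or falls under (2): its nonempty subpowers are the linear subspaces, and no linear map is a near-unanimity operation. Conjunction alone and implication alone fall under (3). Each of their terms has an argument that can force the value of the term on its own, so none is a cube term.
\end{example}

\section{Undecidability for individual logics}\label{sec:undec}

Call a logic \emph{finitely presented} if $\Omega$, $\Sigma$ and $\Lambda$ are finite, and $BX=O\times X^A$ with $O$ and $A$ finite. Each modality is then given by a finite table.

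\begin{theorem}\label{thm:undec}
From a deterministic Turing machine $T$ one can compute a finitely presented logic without connectives such that:
\begin{enumerate}
\item if $T$ does not halt on the empty input, the logic has a Hennessy-Milner theorem of arity two, in the fibration of ordinary relations;
\item if $T$ halts, no finite predicate of any arity determines $\equiv$.
\end{enumerate}
Hence it is undecidable whether a finitely presented logic has a Hennessy-Milner theorem of a given arity $k\geq2$, or of some arity.
\end{theorem}
\begin{proof}
\emph{A regular relation.} Let $\Gamma$ consist of the tape symbols and states of $T$, and two new letters $\#$ and $\$$. A word over $\Gamma\times\{0,1\}$ is a sequence of letters and directions. Call it \emph{row $i$} if its directions lie in $0^i10^*$. A row \emph{spells} a configuration $C$ if the letters after the position with direction $1$ begin with $C\#$. Consider the following conditions on two such words $u,v$ of equal length.
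\begin{enumerate}
\item[(a)] The letter $\$$ occurs in $v$ at the last position and nowhere else.
\item[(b)] If $u$ is row $0$, then it spells the initial configuration.
\item[(c)] If $u$ and $v$ are both row $i$ and $v$ spells $C$, then so does $u$.
\item[(d)] If $u$ is row $i$, $v$ is row $i+1$, and $u$ spells a non-halting configuration, then $v$ spells its successor.
\end{enumerate}
These conditions compare the two words with bounded delay. So we can compute a deterministic automaton $(H,q_0,\delta,F)$ that reads $u$ and $v$ synchronously and accepts iff all four hold.

\emph{The logic.} A state $x$ has a letter $\ell(x)\in\Gamma$, a bit $o(x)$, and successors $x_0,\dots,x_3$. Let $\Omega$ be the disjoint union of three \emph{sorts} $\Pow H$, $\Gamma$, $\{0,1\}$ and an error value. The modalities are the following, listed by the sort of their result.
\begin{itemize}
\item Sort $\Pow H$: an atom with the constant value $F$, and for each $c\in\Gamma$ a binary modality, with arguments of this sort, given by
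\[\Sem{c(\varphi_0,\varphi_1)}(x)=\{q\in H\mid\forall i,j\in\{0,1\}.\ \delta\bigl(q,(c,i),(\ell(x),j)\bigr)\in\Sem{\varphi_i}(x_j)\}.\]
\item Sort $\Gamma$: the atom $\ell$, and two unary modalities that return the value of an argument of this sort at $x_0$ and at $x_1$, respectively.
\item Sort $\{0,1\}$: for $\varphi$ of sort $\Pow H$, the formula $p(\varphi)$, which is true at $x$ iff $o(x)=1$ and $q_0\in\Sem\varphi(x_0)$; and for $\psi$ of sort $\{0,1\}$, the formula $\Diamond\psi$, which is true at $x$ iff $\psi$ is true at $x_2$ or at $x_3$.
\end{itemize}
A modality returns the error value if any argument value in its definition has the wrong sort. Ill-sorted formulas are then constant and can be ignored.

A formula $\varphi$ of the first sort is a finite binary tree with inner nodes labelled in $\Gamma$. Say that $(\varphi,x)$ \emph{wins} if $q_0\in\Sem\varphi(x)$. By induction, this holds iff (a)--(d) hold for every root-to-leaf branch $u$ of $\varphi$ and every equally long path $v$ from $x$ along successors $0$ and $1$.

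\emph{Some pair wins iff $T$ halts.} Suppose that $(\varphi,x)$ wins. By (a), all branches of $\varphi$ have the same length $n\geq1$. By (b), row $0$ of $\varphi$ spells the initial configuration. If row $i$ of $\varphi$ spells a non-halting configuration, then $n\geq i+2$, so both $x$ and $\varphi$ have a row $i+1$ of length $n$. By (d) and (c), both rows spell the next configuration. As $n$ is finite, $T$ halts.

Conversely, let $C_0,\dots,C_l$ be a halting run. Label a sufficiently deep complete binary tree so that row $i$ spells $C_i$ for $i\leq l$, the last level of inner nodes carries $\$$, and all other nodes carry $\#$. Read as a formula and as a finite automaton, with all missing successors being loops, this tree gives a winning pair.

\emph{The two cases.} Write $x\approx y$ if all paths along successors $0$ and $1$ show the same letters from $x$ as from $y$. Formulas of the second sort characterise $\approx$, and those of the first sort are invariant under it. If $T$ does not halt, all formulas of the third sort are false everywhere, so $\equiv$ equals $\approx$. Consider the fibred lifting that relates two transition structures if their letters are equal and their successors $0$ and $1$ are pairwise related. Its greatest fixed point is $\approx$. Taking for $\lift Q$ the equality relation proves (1).

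If $T$ halts, fix a finite automaton with a state $w$ that belongs to a winning pair. We add new states, all with letter $\#$ and with $x_0=x_1=w$. They are pairwise related by $\approx$. Their successors $2$ and $3$ will again be new states. Two new states are then logically equivalent iff, for each $n$, both or neither can reach bit $1$ in exactly $n$ steps along successors $2$ and $3$.

Using these successors, let $y_S$ start a chain of $N$ states whose $n$-th state has bit $1$ iff $n\in S$, and whose last state loops. For $m=2^h$ with $h\geq1$, build a binary tree of depth $h$ with inner bits $0$ and leaves $y_{S_1},\dots,y_{S_m}$. Build a second such tree with all leaves equal to $y_{[N]}$. Let $t(\bar S)$ be the pair of their roots. The roots are equivalent iff $\bar S$ is a cover.

As parameters take $y_{[N]}$ and the states of the fixed automaton. Their number does not depend on $N$. The successive levels of the two trees, each extended by the states of the fixed automaton, lie over one another via maps independent of $\bar S$. So we have an $m$-tester for arbitrarily large $m$, and Proposition~\ref{prop:tester}(1) proves (2). The last claim follows with Lemma~\ref{lem:val}.
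\end{proof}

\section{Future work}\label{sec:future}

We have determined which algebras of truth values support Hennessy-Milner theorems for all continuous modalities, and with which arity. Three questions remain open.

First, we do not know the complexity of logical equivalence in case (2) of Theorem~\ref{thm:tri}. A polynomial-time algorithm would turn the trichotomy into a complexity dichotomy. The question appears closely related to subpower membership for algebras with a cube term.

Second, all our coalgebras live in $\Set$. Expectation with respect to a non-atomic measure is not continuous for pointwise convergence of nets. Continuous state spaces therefore call for a uniform version of Lemma~\ref{lem:bp}, and it is unclear whether near-unanimity alone provides one.

Third, Theorem~\ref{thm:undec} uses binary modalities and an unbounded number of truth values. The existence of a Hennessy-Milner theorem might be decidable for two-valued logics on labelled transition systems.

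\end{document}
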